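\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\bT{{\mathbb T}}
\def\oT{\overline{\mathbb T}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[81 resolutions via five vectors]{On the 81 crepant resolutions of a
4-dimensional quotient via five vectors in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Donten-Bury and Wi\'sniewski which
presents the 81 crepant resolutions of the quotient of $\bC^4$ by a group of
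order 32 as GIT quotients of the spectrum of an explicit ring. A Clifford
algebra identity and a dimension count show that this spectrum parametrizes
five vectors in a plane together with a linear relation among their squares.
Stability, smoothness and the central fiber are then found by linear algebra.
Limits of explicit curves show that there is no other crepant resolution,
projective or not. We use no computer, no quiver varieties and no theory of
flops.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Bellamy and Schedler, \cite{BS}, found a group $G\subset Sp(4,\bC)$ of order
32 for which $\bC^4/G$ has a symplectic resolution, and Bellamy, \cite{Bel},
counted 81 projective ones. Donten-Bury and Wi\'sniewski, \cite{DW},
constructed them as GIT quotients of the spectrum of a ring $\cR$. They use a
computer to find the relations in $\cR$, to list the stable points and to
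check smoothness. They then apply the McKay correspondence and the structure
theory of 4-dimensional symplectic contractions. Another computer-aided proof
is due to Hausen and Keicher, \cite{HK}.

A computer-free approach was found by Bellamy, Craw, Rayan, Schedler and
Weiss, \cite{BCRSW}. By comparing presentations of two invariant rings they
identify $\bC^4/G$ with a Nakajima quiver variety, the affine hyperpolygon
space. They classify its projective crepant resolutions by means of the
general theory of quiver varieties and an \'etale local description of wall
crossing. Building on this, Hubbard, \cite{Hub}, presents the Cox ring of the
resolutions as the ring of $SL_2$-invariants of a complete intersection of
codimension 3. He also classifies the proper crepant resolutions, using bunches
of orbit cones. These two papers treat hyperpolygon spaces of all dimensions,
and they are the closest to the present one. We keep Hubbard's complete
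intersection and show that, for $\bC^4/G$, everything can be deduced from its
three equations directly.

\subsection{The main result}
We prove \cite[Thm.~1.1]{DW} in the following form. Resolutions are assumed to
be proper, but not necessarily projective.

\begin{theorem}\label{main}
Let $G\subset Sp(V)$, $\dim V=4$, be the group of order 32 from Section
\ref{group}, and let $\phi_{ij}$ be its quadratic eigenfunctions from Lemma
\ref{eigen}. Let $\bT$ be a torus with coordinates $t_0,\dots,t_4$ and put
$$\cR=\bC\bigl[\,\phi_{ij}t_it_j\ \ (0\le i<j\le4),\quad
t_i^{-2}\ \ (0\le i\le 4)\,\bigr]\subset\bC[V]\otimes\bC[\bT].$$
Up to isomorphism over $V/G$ there are exactly 81 crepant resolutions of
$V/G$, and each of them is a GIT quotient of $\Spec\cR$ by $\bT$. For the
linearization $\kappa=(2,2,2,2,2)$ the fiber over the origin is the union of
$\bP^2$ blown up in four general points and of ten copies of $\bP^2$.
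\end{theorem}

\subsection{Contents of the paper}
Section \ref{prelim} contains the linear algebra and combinatorics we need.
In Section \ref{ring} we describe $\Spec\cR$. The group $G$ is generated by
anticommuting involutions $T_0,\dots,T_4$, and our starting point is that a
nonzero $x\in V$ yields five vectors $q_i=T_ix$ in the plane $x^\perp/\bC x$
with
$$\det(q_i,q_j)=\phi_{ij}(x),\qquad q_0^2+\dots+q_4^2=0.$$
This places $\Spec\cR$ inside the $SL_2$-quotient of the variety
$\sum u_iq_i^2=0$. Equality follows from the dimensions, so the relations in
$\cR$ never have to be found. In Section \ref{git} we show that the GIT
quotients are crepant resolutions. In Section \ref{geom} we find the central
fiber, and we use the valuative criteria of properness and separatedness to
show that the list is complete.

Several other ingredients are known. Long and short sets, the stability
criterion \ref{stable} and the components of the central fiber appear, for
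hyperpolygon spaces, in Konno, \cite{Kon}, and Harada--Proudfoot, \cite{HP}.
Lemma \ref{fierz} is a classical Fierz identity. The list in Lemma \ref{count}
goes back to \cite[Ch.~X]{vNM}, and equivalent families of sets index the
resolutions in \cite{Hub}. Lemma \ref{embed} is a standard argument on Cox
rings, cf.~\cite[Sect.~1.6]{ADHL}. The surface $F_0$ in Proposition
\ref{central} is the classical moduli space of five points on a line. We prove
all of these, assuming only textbook algebraic geometry and invariant theory.

\subsection{Notation}
Varieties are complex and separated, and $\bC[X]$ is the ring of global
functions on $X$. We write $Y=V/G$ and $o\in Y$ for the image of the origin.
We put $N=\{0,\dots,4\}$, and $I^c=N\setminus I$ for $I\subseteq N$. The
characters of $\bT$ form the lattice $\bZ^5$ with basis $e_0,\dots,e_4$. The
generators of $\cR$ have degrees $e_i+e_j$ and $-2e_i$, so $\bT$ acts on
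$\Spec\cR$ through the torus $\oT=\bT/\{\pm(1,\dots,1)\}$.

\section{Preliminaries}\label{prelim}

\subsection{Torus quotients}\label{torus}
Let a torus act on an affine variety $Z=\Spec R$, and fix homogeneous
generators of $R$. For $z\in Z$ let $\cone(z)$ be the convex cone spanned by
the degrees of the generators which do not vanish at $z$. The set of points
semistable for a character $\theta$ is $Z^\theta=\{z:\theta\in\cone(z)\}$. It
has a good quotient $X^\theta=\Proj\bigoplus_{m\ge0}R_{m\theta}$, projective
over $\Spec R_0$, see \cite[Sect.~3.1]{ADHL}. If all points of $Z^\theta$ have
trivial isotropy, then $Z^\theta\to X^\theta$ is a principal bundle. Principal
torus bundles are locally trivial in the Zariski topology, being the same as
tuples of line bundles.

\subsection{The group of order 32}\label{group}
Let $V=\bC^2\otimes\bC^2$, and let $\omega$ be the tensor product of the
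determinant and the standard symmetric form. In lexicographic coordinates
$\omega=dx_1\wedge dx_3+dx_2\wedge dx_4$. In terms of the Pauli matrices
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-\sqrt{-1}\\ \sqrt{-1}&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
the generators $T_0,\dots,T_4$ of $G$ given in \cite[Sect.~2.3]{DW} are
$$1\otimes\sigma_3,\qquad -\sigma_3\otimes\sigma_2,\qquad 1\otimes\sigma_1,
\qquad -\sigma_2\otimes\sigma_2,\qquad -\sigma_1\otimes\sigma_2.$$
The Pauli matrices are anticommuting involutions of determinant $-1$. The
symmetric form is preserved by $\sigma_1,\sigma_3$ and negated by $\sigma_2$.
Hence the $T_i$ are anticommuting involutions preserving $\omega$, that is,
\begin{equation}\label{clifford}
T_i^2=1,\qquad T_iT_j=-T_jT_i\ \ (i\ne j),\qquad
\omega(T_ix,y)=\omega(x,T_iy).
\end{equation}
In particular $-1\in G$. Only these relations will be used.

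\begin{lemma}\label{eigen}
The ten functions $\phi_{ij}(x)=\omega(T_ix,T_jx)$, $i<j$, are a basis of the
quadratic forms on $V$. The element $T_k$ multiplies $\phi_{ij}$ by $-1$ if
$k\in\{i,j\}$, and fixes it otherwise.
\end{lemma}

\begin{proof}
By \eqref{clifford} the nondegenerate bilinear form $\omega(T_ix,T_jy)$ is
symmetric, so $\phi_{ij}\ne0$. The signs come from moving $T_k$ past $T_i$ and
$T_j$. Thus we have ten eigenvectors with distinct characters in a space of
dimension ten.
\end{proof}

The functions $\phi_{ij}$ of \cite{DW} are quadratic forms with the same
characters. They therefore differ from ours by nonzero scalars and define the
same ring $\cR$.

\begin{lemma}\label{fierz}
For $0\ne x\in V$ the vectors $T_ix$ lie in $x^\perp$, and their classes $q_i$
in the plane $x^\perp/\bC x$ satisfy $\sum_iq_i^2=0$ in $S^2(x^\perp/\bC x)$.
\end{lemma}

\begin{proof}
The first claim follows from $\omega(T_ix,x)=\omega(x,T_ix)$. The operators
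which are self-adjoint for $\omega$ correspond to skew forms, so they form a
space of dimension 6. By \eqref{clifford} we have $\tr T_i=0$ and
$\tr T_iT_j=4\delta_{ij}$, hence $1,T_0,\dots,T_4$ is a basis of this space,
orthogonal for the trace form. For $y\in x^\perp$ consider the self-adjoint
operator $Av=\omega(x,v)y-\omega(y,v)x$. It satisfies $A^2=0$, $\tr A=0$ and
$\tr T_iA=2\omega(T_ix,y)$. Therefore $2A=\sum_i\omega(T_ix,y)T_i$, and
squaring gives $\sum_i\omega(T_ix,y)^2=0$. This proves the second claim,
because every linear form on $x^\perp/\bC x$ is $\omega(\,\cdot\,,y)$ for
some $y\in x^\perp$.
\end{proof}

\subsection{Long and short sets}
For $\theta\in\bZ^5$ put $\theta(I)=\sum_{i\in I}\theta_i$. We call $\theta$
\emph{generic} if all $\theta_i>0$ and $\theta(I)\ne\theta(I^c)$ for all $I$.
A set $I$ is then \emph{long} if $\theta(I)>\theta(I^c)$, and \emph{short}
otherwise. Let $\cL(\theta)$ be the family of long sets. A family of nonempty
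subsets of $N$ is \emph{intersecting} if any two of its members meet.

\begin{lemma}\label{count}
The maximal intersecting families are exactly the families $\cL(\theta)$ with
$\theta$ generic. There are 81 of them.
\end{lemma}

\begin{proof}
The family $\cL(\theta)$ is intersecting and contains one set of each pair
$I,I^c$, so it is maximal. Conversely, a maximal family $\cL$ is closed under
enlarging sets. If $I\notin\cL$ then $I$ misses some member, so $I^c\in\cL$.
Thus $\cL$ contains exactly one set of each pair, and it is determined by its
members with at most two elements. If $\{i\}\in\cL$, then $\cL$ consists of
all sets containing $i$. Otherwise these members form a graph without two
disjoint edges, which is empty, a star or a triangle. The table realizes each
case, up to a permutation of $N$.
$$\begin{array}{l|c|c}
\text{minimal members of size}\le2&\theta&\text{number of families}\\ \hline
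\text{none}&(1,1,1,1,1)&1\\
01&(2,2,1,1,1)&10\\
01,\ 02&(3,2,2,1,1)&30\\
01,\ 02,\ 03&(4,2,2,2,1)&20\\
01,\ 02,\ 03,\ 04&(3,1,1,1,1)&5\\
01,\ 02,\ 12&(3,3,3,1,1)&10\\
0&(5,1,1,1,1)&5
\end{array}$$
The last column adds up to 81.
\end{proof}

\section{The ring $\cR$}\label{ring}

\subsection{Five vectors in a plane}
Let $Q\subset(\bC^2)^5\times\bC^5$ be the subscheme defined by the three
equations
$$\mu(q,u):=u_0q_0^2+\dots+u_4q_4^2=0\quad\text{in }S^2\bC^2.$$
The group $SL_2$ acts on $Q$ through the vectors $q_i$, and $\bT$ acts by
$(q_i,u_i)\mapsto(t_iq_i,t_i^{-2}u_i)$. Put $Z=\Spec\bC[Q]^{SL_2}$. The
$SL_2$-invariants of vectors in a plane are generated by their determinants.
Hence $Z$ is closed in $\bC^{15}$, with coordinates
$$w_{ij}=\det(q_i,q_j)\ \text{ of degree }e_i+e_j,\qquad
u_i\ \text{ of degree }-2e_i.$$
We regard $w$ as a skew matrix. The map $Q\to Z$ is surjective. It is a
principal $SL_2$-bundle over $w\ne0$, since for $w_{ij}\ne0$ a unique element
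of $SL_2$ moves $q_i,q_j$ to $(1,0),(0,w_{ij})$.

\begin{lemma}\label{ufd}
The scheme $Q$ is a variety of dimension 12. Outside a closed subset of
codimension at least 2 it is a vector bundle over an open subset of
$(\bC^2)^5$. The ring $\bC[Z]$ is a factorial domain of dimension 9.
\end{lemma}

\begin{proof}
Let $k$ be the number of distinct lines spanned by the nonzero $q_i$. The
squares $q_i^2$ span a space of dimension $\min(k,3)$. So over the open set
$k\ge3$ the scheme $Q$ is a vector bundle of rank 2. For each $k\le2$ the
corresponding part of $Q$ has dimension at most $(5+k)+(5-k)=10$. Since every
component of $Q$ has dimension at least 12, $Q$ is an irreducible complete
intersection, smooth in codimension 1. It is normal by Serre's criterion. Its
class group is that of the vector bundle, which is trivial, so $\bC[Q]$ is
factorial.

The units of $\bC[Q]$ are constant because $Q$ is a cone. As $SL_2$ is
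connected and has no nontrivial characters, the prime factors of an invariant
are invariant. Thus $\bC[Z]$ is factorial, and $\dim Z=12-3$.
\end{proof}

\subsection{From the group $G$ to five vectors}

\begin{proposition}\label{iso}
The substitution $w_{ij}\mapsto\phi_{ij}t_it_j$, $u_i\mapsto t_i^{-2}$ is an
isomorphism of graded rings $\bC[Z]\to\cR$. Moreover $\cR_0=\bC[V]^G$.
\end{proposition}

\begin{proof}
By definition $\Spec\cR$ is the closure of the image of the $\bT$-equivariant
map
$$\psi:V\times\bT\to\bC^{15},\qquad
\psi(x,t)=\bigl(\phi_{ij}(x)t_it_j,\ t_i^{-2}\bigr).$$
The $\phi_{ij}$ determine $x$ up to sign, so $\psi$ has finite fibers and
$\dim\Spec\cR=9$. For $x\ne0$ identify $(x^\perp/\bC x,\omega)$ with
$(\bC^2,\det)$. The vectors $q_i$ of Lemma \ref{fierz}, with all $u_i=1$, give
a point of $Q$ whose image is $\psi(x,1)$. Hence $\Spec\cR\subseteq Z$, and
equality follows from Lemma \ref{ufd}.

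Since $-1\in G$, the ring $\bC[V]^G$ is spanned by the invariant monomials
$\prod\phi_{ij}^{n_{ij}}$. By Lemma \ref{eigen} a monomial is invariant if and
only if all entries of $d=\sum n_{ij}(e_i+e_j)$ are even. So these are exactly
the monomials $\prod w_{ij}^{n_{ij}}\prod u_k^{d_k/2}$ of degree zero.
\end{proof}

From now on $Z=\Spec\cR$, and the quotients $X^\theta$ are projective over
$Y$.

\section{GIT quotients of $\Spec\cR$}\label{git}

\subsection{Isotropy and the points over the origin}
Suppose that no row of $w$ vanishes at $z\in Z$. Equivalently, the $q_i$ are
nonzero and span $\bC^2$. Then $N$ splits into at least two \emph{classes} of
parallel vectors, and $w_{ij}=0$ exactly when $i,j$ are in the same class. Let
$Z^\circ$ be the open set of those points without a zero row which have at
least three classes or have $u\ne0$.

\begin{lemma}\label{free}
A point of $Z$ has trivial isotropy in $\oT$ if and only if it lies in
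$Z^\circ$.
\end{lemma}

\begin{proof}
If row $i$ vanishes, then changing the sign of $t_i$ fixes the point. If $u=0$
and there are just two classes $I,I^c$, then the point is fixed by the subgroup
\begin{equation}\label{subgroup}
t_I(s):\qquad t_i=s^{-1}\ \ (i\in I),\qquad t_j=s\ \ (j\notin I).
\end{equation}
Now let $t$ fix a point of $Z^\circ$. Then $t_it_j=1$ for $i,j$ in different
classes, and $t_i^2=1$ if $u_i\ne0$. Three classes, or $u\neq 0$, force some
$t_i=\pm1$. The relations $t_it_j=1$ then give $t=\pm(1,\dots,1)$.
\end{proof}

For $\emptyset\ne I\subsetneq N$ we set
$$Z_I=\{z\in Z^\circ:\ I\text{ is a class and }u_j=0
\text{ for all }j\notin I\}.$$
Let $S_I$ be the 3-dimensional vector space of pairs $(u,a)$, where
$u\in\bC^I$ has sum zero and $a\in\bC^{I^c}/\bC(1,\dots,1)$. Extend $u$ by zero
and take $q_i=(1,0)$ for $i\in I$, $q_j=(a_j,1)$ for $j\notin I$. This defines
a point $z_I(u,a)\in Z$ with
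\begin{equation}\label{slice}
w_{ii'}=0,\qquad w_{ij}=1,\qquad w_{jj'}=a_j-a_{j'}\qquad
(i,i'\in I;\ j,j'\notin I).
\end{equation}

\begin{lemma}\label{planes}
We have $Z_I=\oT\cdot z_I(S_I\setminus0)$ and
$Z_I/\oT\cong\bP(S_I)\cong\bP^2$. A point of $Z^\circ$ lies over $o\in Y$ if
and only if it belongs to some $Z_I$.
\end{lemma}

\begin{proof}
A point of $Z_I$ is represented by $q_i=(b_i,0)$ for $i\in I$ and
$q_j=(*,b_j)$ for $j\notin I$, with all $b_k\ne0$. So the block
$(w_{ij})_{i\in I,j\notin I}=(b_ib_j)$ maps $Z_I$ equivariantly onto the
$\oT$-orbit of the matrix with all entries 1. The fiber over this matrix is
$z_I(S_I\setminus0)$. The isotropy group of the matrix consists of the
elements $t_I(s)$, which multiply $(u,a)$ by $s^2$. This proves the first
claim.

Over $o$ the invariants $u_iu_jw_{ij}^2$ vanish, so $u$ is supported in a
single class. Conversely, consider the linear form with values $-1$ on $e_i$,
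$i\in I$, and $2$ on $e_j$, $j\notin I$. It is positive on the degree of each
coordinate which is nonzero at a point of $Z_I$. Hence all nonconstant
monomials of degree zero vanish on $Z_I$.
\end{proof}

\subsection{The set of semistable points}

\begin{lemma}\label{stable}
For generic $\theta$ we have
$Z^\theta=Z^\circ\setminus\bigcup_{I\ \mathrm{long}}Z_I$.
\end{lemma}

\begin{proof}
Let $\theta\in\cone(z)$. No row of $w$ vanishes, since all $\theta_i>0$. If $u$
is supported in a class $I$, then the form $d\mapsto d(I^c)-d(I)$ is
nonnegative on $\cone(z)$, so $I$ is short. This also excludes two classes with
$u=0$, as one of the two would be long. So $z$ lies in the right-hand side.

Now let $z\in Z^\circ$ and $\theta\notin\cone(z)$. Choose $\lambda\in\bR^5$
which is nonnegative on $\cone(z)$ and has $\lambda\cdot\theta<0$. Let
$\lambda_i=-m<0$ be its least entry and $I$ the class of $i$. For $j\notin I$
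we have $w_{ij}\ne0$, hence $\lambda_j\ge m>0$, hence $u_j=0$. Thus $z\in Z_I$.
Moreover $0>\lambda\cdot\theta\ge m(\theta(I^c)-\theta(I))$, so $I$ is long.
\end{proof}

\subsection{Smoothness and crepancy}

\begin{theorem}\label{resolution}
For generic $\theta$ the morphism $X^\theta\to Y$ is a projective crepant
resolution.
\end{theorem}

\begin{proof}
The image of $d\mu$ at $(q,u)$ is spanned by the squares $q_i^2$ and the
subspaces $u_iq_i\cdot\bC^2$. Over $Z^\circ$ this is all of $S^2\bC^2$. Indeed,
three squares from different classes span it, and so do $q_i\cdot\bC^2$ and
$q_j^2$ when $i,j$ are in different classes. Hence the preimage $Q^\circ$ of
$Z^\circ$ is smooth, and so is $Z^\circ$. By Lemmas \ref{free} and \ref{stable}
the map $Z^\theta\to X^\theta$ is a principal $\oT$-bundle. Thus $X^\theta$ is
smooth.

Where the invariant $\prod_{i<j}w_{ij}\prod_iu_i^2$ does not vanish we have
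$\cone(z)=\bR^5$. So $X^\theta\to Y$ is an isomorphism over a nonempty open
subset of $Y$.

The residue $dq\wedge du/d\mu$ is a nowhere vanishing form of top degree on
$Q^\circ$. It is invariant under $SL_2$. It is also invariant under $\bT$,
because $\mu$ is invariant and $t_i$ multiplies $dq\wedge du$ by
$t_i^2t_i^{-2}=1$. Both groups are unimodular, so after contraction with bases
of their Lie algebras it descends to a nowhere vanishing 4-form $\Omega$ on
$X^\theta$. The form $\omega\wedge\omega$ descends to a generator $\Omega_Y$ of
the canonical sheaf of $Y$. The function $\Omega_Y/\Omega$ has no zero or pole
along any divisor of the normal variety $Y$, so it is a unit on $Y$. Hence
$\Omega_Y$ generates the canonical sheaf of $X^\theta$ as well.
\end{proof}

\section{The geometry of resolutions}\label{geom}

\subsection{The central resolution}
For $\kappa=(2,2,2,2,2)$ the long sets are those with at least three elements.

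\begin{proposition}\label{central}
The fiber of $X^\kappa$ over $o$ is the union of a surface $F_0$, which is
$\bP^2$ blown up in four general points, and of ten surfaces
$F_{ij}\cong\bP^2$. Each $F_{ij}$ meets $F_0$ along a line.
\end{proposition}

\begin{proof}
The points of $Z^\kappa$ with $u=0$ lie over $o$. They come from the open
subset of $(\bC^2)^5$ where all $q_i\ne0$ and no three are parallel. So their
image $F_0\subset X^\kappa$ is a smooth irreducible surface. It is closed in
the fiber, hence projective. As $u=0$ on $Z_I$ when $|I|=1$, Lemmas
\ref{planes} and \ref{stable} show that the rest of the fiber comes from the
sets $Z_I$ with $|I|=2$. For such $I$ the only possible long class of a point
of $Z_I$ is $I^c$, and $Z_I\cap Z_{I^c}=\emptyset$ by the definition of
$Z^\circ$. Thus $Z_I\subset Z^\kappa$, and we get ten planes
$F_{ij}=Z_{\{i,j\}}/\oT$, each meeting $F_0$ in the line $u=0$.

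It remains to identify $F_0$. For $j=1,\dots,4$ let $C_j=F_0\cap F_{0j}$, the
curve $w_{0j}=0$ in $F_0$. Let $p_j\in\bP(S_{\{0\}})$ be the point where the
three $a_k$ with $k\ne j$ coincide. The $p_j$ come from the standard basis
vectors in $\bC^4/\bC(1,1,1,1)$, so they are in general position. By Lemma
\ref{planes},
$$F_0\setminus\textstyle\bigcup_jC_j=(Z_{\{0\}}\cap Z^\kappa)/\oT\cong
\bP(S_{\{0\}})\setminus\{p_1,\dots,p_4\}.$$
Embed this plane linearly in $\bP^5$ by the differences $a_j-a_k$. By
\eqref{slice} the isomorphism is then given by the six monomials
$w_{jk}w_{0l}w_{0n}$, $\{j,k,l,n\}=\{1,2,3,4\}$, which all have the same
degree. On $C_j$ the three monomials containing $w_{0j}$ vanish, and the other
three vanish nowhere. So the isomorphism extends to a morphism
$F_0\to\bP(S_{\{0\}})$ contracting $C_j$ to $p_j$. A birational morphism of
smooth projective surfaces is a composition of point blow-ups, one for each
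contracted curve, \cite[V.5.4]{Har}. Hence ours is the blow-up of
$p_1,\dots,p_4$.
\end{proof}

\subsection{All crepant resolutions}
Let $X\to Y$ be any crepant resolution.

\begin{lemma}\label{embed}
There is an open $\oT$-invariant subset $P\subseteq Z^\circ$ and a principal
$\oT$-bundle $\pi:P\to X$ compatible with the maps to $Y$.
\end{lemma}

\begin{proof}
A divisor exceptional over a smooth variety has positive discrepancy. Hence the
crepant resolutions $X$ and $X^\kappa$ have the same prime divisors, and they
share an open set $U$ whose complement has codimension at least 2 in both. Its
preimage $\widehat U\subset Z^\kappa$ is a principal $\oT$-bundle over $U$.
Line bundles extend from $U$ to the smooth variety $X$, so $\widehat U$ extends
to a principal bundle $\pi:P\to X$.

Over $Z\setminus Z^\kappa$ either some $q_i$ is zero or three of them are
parallel. By Lemma \ref{ufd} this locus has codimension at least 2 in $Q$.
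Every divisor of $Z$ is principal, so its preimage is a divisor of $Q$. It
follows that $Z\setminus Z^\kappa$ contains no divisor. Thus the complement of
$\widehat U$ has codimension at least 2 in both of the normal varieties $P$ and
$Z$. This gives $\bC[P]=\cR$ and an equivariant morphism $\iota:P\to Z$ over
$Y$.

Let $X'\subset X$ be a nonempty affine open set. Its complement has pure
codimension 1. Since $P$ and $Z$ have the same prime divisors and $\cR$ is
factorial, $\pi^{-1}(X\setminus X')$ is the zero set of some $f\in\cR$. Then
$\pi^{-1}(X')=\iota^{-1}(\Spec\cR_f)$ is affine with coordinate ring $\cR_f$,
so $\iota$ maps it isomorphically onto $\Spec\cR_f$. Hence $\iota$ is an open
embedding. Its image lies in $Z^\circ$ by Lemma \ref{free}.
\end{proof}

We now examine which sets $Z_I$ can meet $P$. The next lemma uses that $X$ is
proper over $Y$, and the one after it uses that $X$ is separated.

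\begin{lemma}\label{proper}
If $P$ meets $Z_I$, then $P$ contains all points $z_I(u,0)$ with $u\ne0$, and
it meets $Z_{I'}$ for every $I'\subseteq I$ with $|I'|\ge2$.
\end{lemma}

\begin{proof}
Take a line $z(s)$ in $z_I(S_I)$ with $z(0)=z_I(u,0)$ and $z(s)\in P$ for
general $s$. By properness $\pi(z(s))$ has a limit in $X$ as $s\to0$. Using a
local section of $\pi$ we find $t(s)\in\oT$, rational in $s$, such that
$t(s)z(s)$ tends to a point $z'\in P$. Define $\lambda\in\bQ^5$ by requiring
that each character $d$ of $\oT$, evaluated on $t(s)$, has order
$\lambda\cdot d$ at $s=0$.

Let $i,i'$ range over $I$ and $j,j'$ over $I^c$, and put $m=\min\lambda_j$.
Along the line $w_{ij}=1$, so $\lambda_i+\lambda_j\ge0$, with equality exactly
when $w_{ij}(z')\ne0$. Row $i$ of $w(z')$ is nonzero while $w_{ii'}(z')=0$, so
$\lambda_i=-m$ for all $i$. As $u\ne0$ and the limit exists, $m\ge0$. If $m>0$,
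then $u(z')=0$ and all $w_{jj'}(z')=0$, contradicting $z'\in Z^\circ$. So
$m=0$, and no entry of $\lambda$ is negative. A positive $\lambda_j$ would now
make row $j$ of $w(z')$ vanish. Hence $\lambda=0$ and
$z_I(u,0)=t(0)^{-1}z'\in P$.

For the second claim choose $u\ne0$ with sum zero and supported in $I'$. In
$z_I(u,0)$ replace $q_i$ by $(1,s)$ for $i\in I\setminus I'$. For small $s\ne0$
this gives a point of $P\cap Z_{I'}$.
\end{proof}

\begin{lemma}\label{separated}
If $P$ meets $Z_I$ and $Z_J$, then $I\cup J\ne N$.
\end{lemma}

\begin{proof}
Suppose that $I\cup J=N$ and $|I|\le|J|$, so $|J|\ge3$. We may assume that
$J=I^c$. This is automatic if $|I|=1$. Otherwise choose $I'$ with $|I'|=2$ and
$J^c\subseteq I'\subseteq I$, and use Lemma \ref{proper} to replace $I,J$ by
$I'$ and its complement.

Take a point $z_I(u,a)\in P$, with $q_i=(1,0)$ for $i\in I$ and $q_j=(a_j,1)$
for $j\in J$. One square $q_i^2$ and three squares $q_j^2$ are linearly
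dependent. So there is a relation $\sum_{k\in N}v_kq_k^2=0$ with $v|_J\ne0$.
The points $(q,u+s^2v)\in Q$ define a curve $z(s)$ in $Z$ with $z(0)\in P$.

Apply \eqref{subgroup} to obtain the curve $t_I(s)z(s)$. For $i,i'\in I$ and
$j,j'\in J$ it has
$$w_{ii'}=0,\qquad w_{ij}=1,\qquad w_{jj'}=s^2(a_j-a_{j'}),$$
and its $u$-coordinates are $s^2(u_i+s^2v_i)$ and $v_j$. Its limit $z'$ at
$s=0$ is the translate of $z_J(v|_J,0)$ by the element of $\bT$ equal to $-1$
on $I$ and $1$ on $J$. So $z'\in P$ by Lemma \ref{proper}. The two curves have
the same image in $X$ for general $s$, and $X$ is separated. Hence $z(0)$ and
$z'$ lie in one orbit. But the coordinates $u_j$, $j\in J$, all vanish at
$z(0)$ and do not all vanish at $z'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{resolution} and Lemma \ref{stable}, a generic $\theta$ gives a
crepant resolution $X^\theta$ which depends only on $\cL(\theta)$.

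Let $X$ be any crepant resolution and $P$ as above. By Lemma \ref{separated}
the family $\{I^c:P\cap Z_I\ne\emptyset\}$ is intersecting, so by Lemma
\ref{count} it is contained in some $\cL(\theta)$. Then $P$ meets $Z_I$ only
for short $I$, that is, $P\subseteq Z^\theta$. Thus $X$ is open in $X^\theta$
and proper over $Y$, so $X=X^\theta$.

Suppose that $X^\theta\cong X^{\theta'}$ over $Y$. Both contain the open set
$(Z^\circ\setminus\bigcup_IZ_I)/\oT$, with complement of dimension 2 by Lemma
\ref{planes}. The isomorphism is the identity on this set, since both
varieties map birationally to $Y$. It therefore preserves each of the divisors
$w_{ij}=0$ and $u_i=0$. The sets $Z_I$ are defined by the vanishing and
nonvanishing of coordinates, so $Z^\theta$ and $Z^{\theta'}$ meet the same ones.
For $2\le|I|\le4$ the set $Z_I$ has points with $u\ne0$, and these lie in no
other $Z_J$. So $Z^\theta$ meets such a $Z_I$ exactly when $I$ is short. It
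follows that $\cL(\theta)=\cL(\theta')$.

Hence the crepant resolutions are in bijection with the 81 families of Lemma
\ref{count}. The statement about the fiber is Proposition \ref{central}.
\end{proof}

\end{document}
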